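\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ls}{\lesssim}
\newcommand{\cG}{\mathcal G}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\lin}{_{\rm lin}}
\newcommand{\nl}{_{\rm nl}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ie}{\iint_{s\le t/2}}
\newcommand{\il}{\iint_{s\ge t/2}}

\begin{document}

\title{Sharp Pointwise Behavior and the Acoustic Wake of the Three-Dimensional Modified Vlasov--Poisson--Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pointwise behavior of small solutions to the three-dimensional modified Vlasov--Poisson--Boltzmann system. For bounded, exponentially localized data, with no assumption on derivatives, we construct a global solution that obeys the bound of the Green's function up to one additional wave. This wave trails the sound front and has size $t^{-1}(\sqrt t+ct-|x|)^{-7/2}$, where $c=\sqrt{8/3}$. We compute its asymptotic profile and show that it is present whenever the excess mass, momentum or energy is nonzero. We also bound the difference between the nonlinear and the linear solution. Each wave in these bounds is attained.
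\end{abstract}

\tableofcontents

\section{Introduction}

We consider the modified Vlasov--Poisson--Boltzmann (mVPB) system
\begin{equation}\label{mvpb}
\partial_tF+v\cdot\nabla_xF+\nabla_x\Phi\cdot\nabla_vF=Q(F,F),\qquad
\Delta_x\Phi=\int_{\R^3}F\,dv-e^{-\Phi},
\end{equation}
for $(t,x,v)\in\R_+\times\R^3\times\R^3$. Here $F$ is the distribution of ions, $\Phi$ is the electric potential, and $Q$ is the hard-sphere collision operator.

Li, Yang and Zhong \cite{LYZ} analyzed the spectrum of the linearization of \eqref{mvpb} and obtained the optimal $L^2$ decay. Pointwise estimates in three dimensions were developed for the compressible Navier--Stokes equations in \cite{HZ,LW,DY}, for the Boltzmann equation in \cite{LY}, and for the one-species Vlasov--Poisson--Boltzmann system in \cite{LYZ2}. In one dimension, the algebraic tails created by nonlinear interactions are known in great detail \cite{BPW,Ko,LSWX}.

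The closest results are those of Li, Qiu and Zhong \cite{LQZ} for \eqref{mvpb}, and of Lin, Wang and Wu \cite{LWW1,LWW2} for the Boltzmann equation. Besides the waves of the Green's function, their estimates contain an algebraic wave at distance $q\ge\sqrt t$ behind the sound front. It is bounded by $t^{-1}q^{-2}$ in \cite{LQZ}, for data small in a weighted $H^9$ space, and by $t^{-3/2}q^{-2}$ in \cite{LWW1,LWW2}. These upper bounds do not decide whether such a wave exists. We prove that it does, and that its size is $t^{-1}q^{-7/2}$. We call it the \emph{wake}.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=M+\sqrt Mf$ and $c=\sqrt{8/3}$. With $(\cdot,\cdot)$ the inner product of $L^2_v$, define the moments
\[
n(g)=(g,\sqrt M),\quad m(g)=(g,v\sqrt M),\quad p(g)=\big(g,(1+\tfrac13|v|^2)\sqrt M\big),\quad \varsigma=n-p/c^2 .
\]
Put $J=(I-\Delta_x)^{-1}$, $E=\nabla_x\Phi$ and $\varpi=e^{-\Phi}+\Phi-1$. Then \eqref{mvpb} becomes
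\begin{equation}\label{eq}
\partial_tf=Bf+\Lambda_Ef+\Gamma(f,f)+v\sqrt M\cdot\nabla J\varpi,\qquad \Phi=J(\varpi-n(f)),\qquad f|_{t=0}=f_0,
\end{equation}
where
\[
Bf=Lf-v\cdot\nabla_xf-v\sqrt M\cdot\nabla Jn(f),\qquad \Lambda_Ef=\tfrac12(v\cdot E)f-E\cdot\nabla_vf,
\]
$\Gamma(f,g)=M^{-1/2}Q(\sqrt Mf,\sqrt Mg)$, and $Lf=\Gamma(\sqrt M,f)+\Gamma(f,\sqrt M)$. Let $P_0$ be the orthogonal projection onto the five-dimensional null space $N_0$ of $L$, and $P_1=I-P_0$.

The conserved energy includes a contribution of the field and of the electrons. We therefore set
\[
\mathcal E=\tfrac12|E|^2+1-(1+\Phi)e^{-\Phi},\qquad \psi_*=\tfrac13(|v|^2-3)\sqrt M,\qquad \tilde f=f+\mathcal E\psi_*,
\]
and
\[
f\lin=e^{tB}\tilde f_0,\qquad \bar f=\int_{\R^3} P_0\tilde f_0\,dx,\qquad (\bar m,\bar p,\bar\varsigma)=(m,p,\varsigma)(\bar f).
\]
Thus $\bar f$ records the excess mass, momentum and total energy.

\medskip\noindent\textbf{Notations.} Let $\|g\|_\beta=\sup_v\langle v\rangle^\beta|g(v)|$ be the norm of $L^\infty_\beta$, and let $\tn g=\|g\|_3+\|\nabla_xg\|_3+\|\nabla_vg\|_2$. The symbol $\nabla$ means $\nabla_x$, and $*$ is convolution in $(t,x)$. We write
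\[
\tau=1+t,\quad r=|x|,\quad d_0=\sqrt\tau+r,\quad d_1=\sqrt\tau+|r-ct|,\quad \cG=e^{-(r-ct)^2/(D\tau)},
\]
where the large constant $D$ may increase from line to line. Our profiles are
\[
\Xi_0=\tau^{-2}\cG+d_0^{-3}1_{\{r\le ct\}}+e^{-(r+t)/D},\qquad
\Xi=\Xi_0+\tau^{-1}d_1^{-7/2}1_{\{r\le ct\}} .
\]
The first is the bound satisfied by $f\lin$. Solutions are understood in the sense of distributions, and we choose representatives for which the estimates hold at every point.

\begin{thm}\label{T1}
For every $D_1>0$ there are $\delta_0,C,D>0$ with the following property. If $f_0$ is measurable and $\|f_0(x)\|_3\le\delta e^{-|x|/D_1}$ with $\delta\le\delta_0$, then \eqref{eq} has a global solution such that
\begin{align}
\|f(t,x)\|_3+|\Phi(t,x)|&\le C\delta\,\Xi,\label{m1}\\
\|(f-f\lin)(t,x)\|_3&\le C\delta^2\Big\{\tau^{-5/2}\cG+\big(d_0^{-4}+\tau^{-1}d_1^{-7/2}\big)1_{\{r\le ct\}}\Big\}+C\delta e^{-(r+t)/D}.\label{m2}
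\end{align}
If $\tn{f_0}$ is bounded, then $\tn f$ is bounded on bounded time intervals, and $f$ is the only solution with this property and \eqref{m1}. If $\tn{f_0(x)}\le\delta e^{-|x|/D_1}$, then also
\begin{equation}\label{m3}
\sqrt\tau\,\big(\|\nabla_xf\|_3+|\nabla_x\Phi|\big)+\|\nabla_vf\|_2\le C\delta\,\Xi .
\end{equation}
\end{thm}

The next theorem shows that these bounds are sharp. Let $A_0,A_1,A_2>0$ be the diffusion coefficients of Lemma \ref{L21}. Put $\beta_j=(8\pi A_j)^{-3/2}$ and $P(\mu)=\frac19(24\mu^2+16\mu-11)$. For $\omega\in\Sp$ let $\mathbf e_\omega=(c\,v\cdot\omega+\frac13|v|^2)\sqrt M$ and
\begin{align}
\mathcal A(\omega)={}&-\frac{\beta_0}3\bar\varsigma^2+\frac{7\beta_2}{15}\Big((\bar m\cdot\omega)^2-\frac{|\bar m|^2}3\Big)-\frac{2c\,\bar\varsigma\,\bar m\cdot\omega}{3(4\pi(A_0+A_2))^{3/2}}\notag\\
&+\frac{\beta_1}{8\pi c^4}\int_{\Sp}(\bar p+c\,\bar m\cdot\Omega)^2P(\Omega\cdot\omega)\sqrt{1-\Omega\cdot\omega}\,d\Omega .\label{A}
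\end{align}

\begin{thm}\label{T2}
{\rm(1)} Let $f$ be the solution of Theorem \ref{T1}, $\omega\in\Sp$ and $x=(ct-q)\omega$. There is $C_1>0$ such that, as $t\to\infty$ with $C_1\sqrt{t\log t}\le q=o(t^{6/7})$,
\begin{equation}\label{wake}
t\,q^{7/2}(f-f\lin)(t,x)\longrightarrow\frac{15}{16\pi c^{3/2}}\,\mathcal A(\omega)\,\mathbf e_\omega\qquad\text{in }L^\infty_3 .
\end{equation}
If $q=o(t^{4/7})$, the same holds with $f$ in place of $f-f\lin$. Moreover
\begin{equation}\label{mean}
\frac1{4\pi}\int_{\Sp}\mathcal A\,d\omega=-\frac{\beta_0}3\bar\varsigma^2-\frac{233\sqrt2}{945\,c^4}\,\beta_1\Big(\bar p^2+\frac89|\bar m|^2\Big),
\end{equation}
which is strictly negative unless $\bar f=0$.

{\rm(2)} There are arbitrarily small data as in Theorem \ref{T1} such that, for almost every $\omega$ and all large $t$,
\begin{align*}
\|f\|_3&\gtrsim r^{-3},&\|f-f\lin\|_3&\gtrsim r^{-4}&&\text{at }x=t^{3/4}\omega,\\
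\|f\|_3&\gtrsim t^{-2},&\|f-f\lin\|_3&\gtrsim t^{-5/2}&&\text{at }x=(ct+\sqrt{A_1t})\,\omega .
\end{align*}
\end{thm}

\begin{remark}\rm
Let $B_k(t,y)=(1+y^2/\tau)^{-k}$. Estimates \eqref{m1} and \eqref{m3} replace the wave $\tau^{-2}B_1(t,r-ct)$ of \cite[Theorem 1.2]{LQZ} by $\tau^{-11/4}B_{7/4}(t,r-ct)$, and they need no Sobolev hypothesis. By Theorem \ref{T2}, the bound $\|f\|_3\ls\Xi_0$ is false whenever $\bar f\ne0$. We do not prove uniqueness for data that are merely bounded.
\end{remark}

\begin{remark}\rm
With the field terms deleted, the proof of Theorem \ref{T1} applies to the hard-sphere Boltzmann equation, with $c=\sqrt{5/3}$. For perturbations $\sqrt Mf$ it improves both nonlinear waves of \cite{LWW1}: $\tau^{-2}B_{3/2}(t,r)$ becomes $\tau^{-2}B_2(t,r)$, and $\tau^{-5/2}B_1(t,r-ct)$ becomes $\tau^{-11/4}B_{7/4}(t,r-ct)$. We do not treat the polynomial velocity tails of \cite{LWW1}.
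\end{remark}

The exponent $7/2$ has the following origin. The quadratic flux at time $s$ has total mass of order $s^{-3/2}$. As in Lighthill's theory \cite{Li}, it radiates sound through two derivatives of the wave kernel, which suggests the size $t^{-1}\partial_q^2q^{-3/2}$. Convolution estimates that take absolute values cannot see these two derivatives. We recover them by integrating by parts along the scaling field of Klainerman \cite{Kl}, which is transversal to the backward sound cone of every interior point. For this purpose we split the solution into a smooth fluid part and a rough, quadratically small remainder.

The remainder is estimated by a double Duhamel argument in the spirit of Guo \cite{Gu}. In the presence of a field, this argument normally uses a bound on $\nabla E$ in $L^\infty$; see \cite{CKL}. We use only $\nabla E\in L^2$, by adapting the maximal function method of Crippa and De Lellis \cite{CD}. The observation that $P_0\Lambda_Ef$ is a sum of derivatives is taken from \cite{LQZ}, but none of the estimates of that paper is used.

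Section 2 contains the spectral analysis and Section 3 the linear estimates. Both theorems are proved in Section 4. The convolution estimates are in the Appendix.

\section{Spectral analysis}

We use the following standard facts, which follow from Grad's formulas for hard spheres (see \cite{CIP,LY}). We have $L=K-\nu$, where $\nu_0\langle v\rangle\le\nu\ls\langle v\rangle$ and $\nabla_v\nu$ is bounded. The operator $K$ is self-adjoint, and its kernel $k(v,\cdot)\in L^1$ depends continuously on $v$. It maps $L^2$ into $L^\infty\cap H^1$, and for $\beta\ge0$
\begin{equation}\label{K}
\begin{gathered}
\|Kg\|_{\beta+1}+\|\nabla_vKg\|_\beta\ls\|g\|_\beta,\qquad \|\Gamma(g,h)\|_{\beta-1}\ls\|g\|_\beta\|h\|_\beta,\\
\|\nabla_v\Gamma(g,g)\|_1\ls\|g\|_2\big(\|g\|_2+\|\nabla_vg\|_2\big).
\end{gathered}
\end{equation}
The symbol of $B$ is $B(\xi)=L-iv\cdot\xi-i(1+\xi\cdot\xi)^{-1}(v\cdot\xi)\sqrt M\,n(\cdot)$. Put $c_{\pm1}=\pm c$ and $c_0=c_2=0$.

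\begin{lem}[\cite{LYZ}]\label{L21}
For every small $r_0>0$ there is $\sigma_0>0$ such that the following holds. For real $\xi$ with $|\xi|\le r_0$, the spectrum of $B(\xi)$ near $0$ consists of the eigenvalues
\[
\lambda_j=-ic_j|\xi|-A_j|\xi|^2+O(|\xi|^3),\qquad j=-1,0,1,2,\qquad A_j>0,\quad A_{-1}=A_1 .
\]
The eigenvalue $\lambda_2$ is counted twice and belongs to the transverse modes. If $\Pi(\xi)$ is the total spectral projection, then for all $\xi\in\R^3$
\[
\|e^{tB(\xi)}(I-1_{\{|\xi|\le r_0\}}\Pi(\xi))\|_{L^2\to L^2}\ls e^{-\sigma_0t}.
\]
\end{lem}

Let $\mathcal X$ be the space with norm $\|g\|_3+\|\nabla_vg\|_3$. From now on, $|\cdot|$ applied to a kernel or symbol denotes its norm as an operator from $H^{-1}_v$ to $\mathcal X$.

\begin{lem}\label{L22}
In this norm, $\Pi(\xi)$ is holomorphic near $0\in\mathbb C^3$. For $\xi=\eta\omega$ with $\omega\in\Sp$,
\[
e^{tB(\xi)}\Pi(\xi)=\sum_je^{t\lambda_j(\eta)}\Pi_j(\eta,\omega),
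\]
where $\lambda_j,\Pi_j$ are holomorphic in $\eta$ and smooth in $\omega$. The substitution $(\eta,\omega)\to(-\eta,-\omega)$ exchanges the terms $j=\pm1$. At $\eta=0$,
\begin{equation}\label{proj}
\Pi_{\pm1}g=\frac{p\pm c\,m\cdot\omega}{2c^2}\mathbf e_{\pm\omega},\qquad \Pi_0g=\varsigma\,(4-|v|^2)\sqrt M,\qquad \Pi_2g=\big(m-(m\cdot\omega)\omega\big)\cdot v\sqrt M,
\end{equation}
where the moments are those of $g$. Furthermore,
\begin{equation}\label{PiP1}
\Pi_j(\eta,\omega)P_1=i\eta\,\Pi_j(0,\omega)(v\cdot\omega)L^{-1}P_1+O(\eta^2).
\end{equation}
For small $\xi\in\R^3$, small $b\ge0$ and $\Omega\in\Sp$,
\begin{equation}\label{cplx}
|e^{tB(\xi+ib\Omega)}\Pi(\xi+ib\Omega)|\ls\tau^4e^{t(cb+Cb^2-|\xi|^2/C)}.
\end{equation}
\end{lem}

\begin{proof}
Write $B(\xi)=-\nu-iv\cdot\xi+K_\xi$, $\mathsf r=(\lambda+\nu+iv\cdot\xi)^{-1}$ and $\mathsf R=(\lambda-B(\xi))^{-1}$, with $\lambda$ on a small circle about $0$. Since $|v|\ls\nu$, the resolvent $\mathsf R$ is holomorphic in $\xi$ on $L^2$. The multiplier $\mathsf r$ is holomorphic on $H^{-1}$, $L^\infty_\beta$ and $\mathcal X$, also for $\lambda$ inside the circle. Iterating the resolvent identity therefore gives
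\[
\Pi=\frac1{2\pi i}\oint(\mathsf rK_\xi)^5\,\mathsf R\,K_\xi\mathsf r\,d\lambda .
\]
Here $K_\xi:H^{-1}\to L^2$ by duality, and $(\mathsf rK_\xi)^5:L^2\to\mathcal X$ by \eqref{K}. This proves the first assertion.

The map $\mathcal U=\Pi(P_0\Pi P_0)^{-1}:N_0\to\operatorname{Ran}\Pi$ is the inverse of $P_0$ on $\operatorname{Ran}\Pi$. Hence $e^{tB}\Pi=\mathcal Ue^{t\mathcal M}P_0\Pi$, where $\mathcal M(\xi)=P_0(B(\xi)-L)\mathcal U$ is a holomorphic, $O(3)$-equivariant $5\times5$ matrix. By equivariance, $\mathcal M(\eta\omega)/\eta$ is scalar on the transverse momenta and preserves their three-dimensional complement. At $\eta=0$ it acts by
\[
(\varsigma,p,m)\mapsto-i\,(0,\ c^2m\cdot\omega,\ p\,\omega).
\]
On the complement its eigenvalues $0,\mp ic$ are simple. This gives the decomposition and \eqref{proj}.

For $g=L^{-1}P_1h$ we have $\Pi P_1h=B\Pi\,\Pi g+i\Pi(v\cdot\xi)g$. Both $B\Pi$ and $\Pi g$ are $O(|\xi|)$, so \eqref{PiP1} follows.

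By analytic continuation of the characteristic polynomial, the eigenvalues of $\mathcal M(\zeta)$ are $\lambda_j(\eta)$ with $\eta^2=\zeta\cdot\zeta$. For $\zeta=\xi+ib\Omega$ we have $|\operatorname{Im}\eta|\le b$ and $(\operatorname{Re}\eta)^2\ge|\xi|^2-b^2$. Also
\begin{equation}\label{Re}
\operatorname{Re}(\lambda_j(\eta)+ic_j\eta)\le-(\operatorname{Re}\eta)^2/C+C(\operatorname{Im}\eta)^2 .
\end{equation}
A bounded $5\times5$ matrix satisfies $\|e^{t\mathcal M}\|\ls\tau^4e^{t\max\operatorname{Re}\lambda_j}$, and \eqref{cplx} follows.
\end{proof}

\section{Green's function}

We use the auxiliary profiles
\[
\Psi=d_0^{-3}+\tau^{-1/2}d_1^{-3},\qquad \Psi_1=(\tau+r)^{-1/4}\Psi .
\]
Note that $\Xi\ls\Psi\ls(\tau+r)^{-3/2}$ and $\|\Psi(t)\|_{L^2}\ls\tau^{-3/4}$.

\subsection{Fluid part}

Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-r_0/2,r_0/2]$ and supported in $(-r_0,r_0)$. Set
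\[
G^0(t,x)=(2\pi)^{-3}\int e^{ix\cdot\xi}\chi(|\xi|)e^{tB(\xi)}\Pi(\xi)\,d\xi,\qquad G_1=\vartheta_1(t)\vartheta_2(r/\tau)\,G^0 .
\]
Here $\vartheta_1,\vartheta_2$ are smooth, $\vartheta_1=0$ for $t\le1$ and $\vartheta_1=1$ for $t\ge2$, while $\vartheta_2=1$ on $[0,3c]$ and $\vartheta_2=0$ on $[4c,\infty)$.

The kernel $\bG=(G_1P_1,\nabla G_1,\Delta G_1)$ acts on triples $\bN=(\mathcal N_0,\mathcal N_1,\mathcal N_2)$. Define the flux
\[
\mathcal F_\omega\bN=-P_0\big[(v\cdot\omega)L^{-1}P_1\mathcal N_0+\omega\cdot\mathcal N_1\big].
\]
Let $Z=t\partial_t+x\cdot\nabla$, and let $\mathfrak h(t,\ell)=(4\pi A_1t)^{-1/2}e^{-\ell^2/(4A_1t)}$. Let $\mathcal H^\gamma$ be the class of smooth functions supported in $\{t\ge1,\ ct/2\le r\le2ct\}$ that are $O(t^{-\gamma}\cG)$, together with their derivatives by all products of $t(\partial_t+c\partial_r)$, $\sqrt t\,\partial_r$ and the rotation fields.

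\begin{lem}\label{L31}
{\rm(1)} For $i\ge0$, $l\in\{0,1\}$ and $k=|\alpha|+l$,
\begin{equation}\label{Gb}
|Z^i\partial_{t,x}^\alpha G_1P_1^l|\ls d_0^{-3-k}+\tau^{-2-k/2}\cG,\qquad |\partial_{t,x}^\alpha(G^0-G_1)|\ls e^{-t/D}\langle x\rangle^{-4}.
\end{equation}
If $i=0$, the term $d_0^{-3-k}$ may be multiplied by $1_{\{r\le ct\}}$.

{\rm(2)} Each of $\bG$ and $\sqrt\tau\,\nabla\bG$ has the form
\begin{equation}\label{dec}
\Delta\mathsf P+\partial_r^2a_0+\partial_ra_1+a_2+\bG_{\rm res},
\end{equation}
with $a_l\in\mathcal H^{3/2+l}$, $|\partial_{t,x}^\alpha\mathsf P|\ls d_0^{-2-|\alpha|}$ and $|\bG_{\rm res}|\ls\tau^{-4}$. All terms are supported in $r\le4c\tau$.

{\rm(3)} Let $t\ge2$, $r\le3c\tau$ and $\Omega=x/r$. Then $G_1=G^d+G^a+O(\tau^{-1/2}\Psi+\tau^{-3})$, where
\[
\widehat{G^d}=\sum_{j=0,2}e^{-A_jt|\xi|^2}\Pi_j(0,\xi/|\xi|),\qquad
G^a=-\frac{\partial_\ell\mathfrak h(t,r-ct)}{2\pi r}\,\Pi_1(0,\Omega)\,1_{\{r\ge ct/2\}} .
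\]
In the decomposition of $\bG$, the term $\Delta\mathsf P$ agrees up to $O(d_0^{-5})$ with the kernel whose symbol is $-i|\xi|\widehat{G^d}\mathcal F_{\xi/|\xi|}$. For $|r-ct|\le ct/4$,
\begin{equation}\label{a0}
a_0=\frac{\mathfrak h(t,r-ct)}{2\pi r}\,\Pi_1(0,\Omega)\mathcal F_\Omega\quad\text{modulo }\mathcal H^2 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Plane waves.} Let $\mathsf m(\eta,\omega)$ be smooth, supported in $|\eta|<r_0$, and holomorphic in $\eta$ near $0$. Put
\[
g(t,\ell,\omega)=\int_\R e^{i\eta\ell+t(\lambda_j(\eta)+ic_j\eta)}\mathsf m\,d\eta,\qquad
I_k(t,x)=\int_{\Sp}(\partial_\ell^{k+2}g)(t,x\cdot\omega-c_jt,\omega)\,d\omega\quad(k\ge-1).
\]
For $|\ell|\le5c\tau$, move a fixed segment about $\eta=0$ to $\operatorname{Im}\eta=\epsilon\ell/\tau$, with $\epsilon$ small. The rest of the contour contributes $O(e^{-t/D})$, which is bounded by a Gaussian in this range of $\ell$. By \eqref{Re},
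\begin{equation}\label{g}
|\partial_t^i\partial_\ell^k\partial_\omega^\beta g|\ls\tau^{-(1+k)/2-i}e^{-\ell^2/(D\tau)}.
\end{equation}
Let $\bar g(t,\ell,\mu)$ be the integral of $g$ over the azimuth on the circle $\omega\cdot\Omega=\mu$. It is smooth in $\mu\in[-1,1]$. Integration by parts gives, with $\ell=r\mu-c_jt$,
\begin{equation}\label{ibp}
I_k=\sum_{l=0}^{k+1}\frac{(-1)^l}{r^{1+l}}\Big[\partial_\ell^{k+1-l}\partial_\mu^l\bar g\Big]_{\mu=-1}^{\mu=1}+\frac{(-1)^k}{r^{k+2}}\int_{-1}^1\partial_\mu^{k+2}\bar g\,d\mu .
\end{equation}
Let $t\ge1$ and $r\le4c\tau$. By \eqref{g}, the last term is $O(r^{-3-k})$.

For $j=0,2$ we obtain $|I_k|\ls d_0^{-3-k}$, using \eqref{g} directly when $r\le\sqrt\tau$. For $j=1$, $I_k$ is exponentially small if $r\le ct/2$, and so are the terms at $\mu=-1$. The terms at $\mu=1$ have the form
\[
r^{-1-l}\partial_\ell^{k+1-l}g_l(t,r-ct,\Omega),
\]
where each $g_l$ satisfies \eqref{g} and $g_0=2\pi g$. The case $j=-1$ is symmetric.

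\emph{Interior estimates.} In polar coordinates $\xi=\eta\omega$, with $\eta\in\R$, the kernel $\partial^\alpha G^0P_1^l$ is a sum of integrals $I_k$, by Lemma \ref{L22}. On the exponential $e^{i\eta x\cdot\omega+t\lambda_j}$, the field $Z$ acts as $\eta\partial_\eta+t(\lambda_j-\eta\lambda_j')$, and $\lambda_j-\eta\lambda_j'=O(\eta^2)$. Thus $ZI_k$ has the form $I_k+tI_{k+2}$. This proves the first bound in \eqref{Gb}.

For (2), take for $\mathsf P$ the truncated integrals $I_{-1}$ of the modes $j=0,2$, noting that $\Delta I_{-1}=I_1$. The functions $a_l$ come from the terms at $\mu=1$ of the modes $j=\pm1$, cut off near the cone, after the factors $r^{-1-l}$ are moved inside the derivatives. What remains is $O(\tau^{-4})$. The kernel $\sqrt\tau\,\nabla\bG$ is treated in the same way, with $k$ increased by one.

For (3), replace $\mathsf m$ by its value at $\eta=0$ and $\lambda_j$ by $-ic_j\eta-A_j\eta^2$. Up to exponentially small terms, this changes $I_k$ by integrals of the form $I_{k+1}+tI_{k+3}$, whose exponents still satisfy \eqref{Re}. The leading terms are then read from \eqref{ibp} and \eqref{PiP1}.

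\emph{Exterior estimates.} Let $r\ge ct$. Deform $\xi\mapsto\xi+ib\chi_1(\xi)\Omega$, where $0\le\chi_1\le1$, $\chi_1=1$ near $0$, and $\chi_1$ is supported where $\chi=1$. By \eqref{cplx},
\[
|\partial^\alpha G^0|\ls\tau^4\big(e^{-b(r-ct)+Cb^2t}+e^{-t/D}\big),\qquad 0\le b\le b_0 .
\]
For $ct\le r\le4c\tau$, optimizing in $b$ gives the bound $\tau^4\cG$. There $d_0\gtrsim\tau$, and $\min\{\tau^{-3-k},\tau^4\cG\}\ls\tau^{-2-k/2}\cG$ after $D$ is enlarged. This justifies the indicator function. For $r\ge3c\tau$ we obtain the bound $e^{-t/D}$. Its geometric mean with the elementary bound $\tau^8\langle x\rangle^{-8}$ gives the second estimate in \eqref{Gb}.
\end{proof}

\subsection{Kinetic part}

Let $R(t)g=e^{tB}g-G_1(t)*_xg$ and $\Upsilon=(\partial_t-B)G_1$.

\begin{lem}\label{L32}
There is $\kappa_0>0$ such that, for $|\alpha|\le3$ and $\psi\in C_c^\infty(\R^3_x\times\R^3_v)$,
\[
\|e^{\kappa_0|x|}\partial_x^\alpha R(t)^*\psi\|_{L^2_xH^1_v}\le C_\psi e^{-\kappa_0t},\qquad
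\|\partial_x^\alpha\Upsilon(t,x)\|_{H^{-1}_v\to L^\infty_2}\ls e^{-\kappa_0(t+r)} .
\]
\end{lem}

\begin{proof}
Write $R(t)=e^{tB}(I-\chi\Pi)+(G^0-G_1)*_x$. By Lemma \ref{L21}, $\phi=(I-\chi\Pi^*)e^{tB^*}\psi$ decays exponentially in every $H^N_xL^2_v$. The function $\nabla_v\phi$ solves a damped transport equation whose source is controlled by $\phi$ and $\nabla_x\phi$, so it also decays exponentially. With \eqref{Gb}, this gives the first estimate without the weight.

Fix $0<\kappa_1<\min\{\nu_0,1\}$. With the weight $e^{\kappa_1\langle x\rangle}$, the same norms of $e^{tB^*}\psi$ grow at most like $e^{Ct}$. Indeed, $\kappa_1|v|\le\nu$, and the non-transport part of $B^*$ is bounded in these norms. The same growth bound holds for $G_1$, which is supported in $r\le4c\tau$. H\"older's inequality interpolates between the two estimates.

Finally, $\Upsilon=(\partial_t-B)(G_1-G^0)$ and its derivatives are $O(e^{-t/D})$. For $r\ge8c\tau$ only the term $v\sqrt M\cdot\nabla Jn(G_1)$ is present, and it is $O(e^{-r/4})$.
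\end{proof}

Fix $\kappa=\frac14\min\{\kappa_0,1,\nu_0/4,1/D_1\}$. A positive weight $W$ is \emph{admissible} if
\[
W(s,y)\le C_*e^{\kappa(|t-s|+|x-y|)}W(t,x).
\]
We fix $C_*$ so large that $\Psi$ and $\Psi^2$ are admissible. So are the constants, $e^{-\kappa(t+r)}$, and
\[
W_b=e^{-b(r-ct)+C_2b^2t},\qquad 0\le b\le b_0,
\]
where $C_2$ is large and then $b_0$ is small. Sums of admissible weights are admissible. The operators $J$ and $\nabla J$ preserve bounds by admissible weights. We record two elementary facts:
\begin{gather}
\sup_{s,y}e^{-\kappa(|t-s|+|x-y|)}\,\Xi(s,y)\ls\Xi(t,x)\quad\text{with a larger }D,\label{star}\\
\min\Big\{\tau^{-\beta-\gamma},\ \tau\inf_bW_b\Big\}\ls\tau^{-\beta}\cG+e^{-(r+t)/D}\qquad(r\ge ct,\ \beta,\gamma>0).\label{interp}
\end{gather}
For \eqref{star}, distinguish whether or not $|t-s|+|x-y|\le\epsilon|r-ct|$. In the second case use $\Psi e^{-|r-ct|/C}\ls\tau^{-2}\cG+e^{-(r+t)/D}$. The same argument applies to $\Xi_0$, and to the products of $\Xi_0$ and $\Xi$ with $\tau^{-1/2}$. The left side of \eqref{star} is an admissible weight. For \eqref{interp}, take $b=\min\{b_0,(r-ct)/(2C_2\tau)\}$ and a weighted geometric mean.

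Let $E$ be small and Lipschitz in $x$. Let $(X(s),V(s))$ be the solution of $\dot X=V$, $\dot V=E(s,X)$ through $(t,x,v)$. If $(\partial_t+v\cdot\nabla_x+\nu-\Lambda_E)g=h$, $W$ is admissible and $\beta\in\{2,3\}$, then
\begin{equation}\label{tr}
\frac{\langle v\rangle^\beta|g(t,x,v)|}{W(t,x)}\ls\sup_y\frac{\|g(0,y)\|_\beta}{W(0,y)}+\int_0^te^{-\frac12\int_s^t\nu(V)}\,\frac{\langle V\rangle^\beta|h(s,X,V)|}{W(s,X)}\,ds .
\end{equation}
Indeed, half of the damping absorbs $\frac12v\cdot E$ and the variation of both weights. Since $\langle v\rangle\ls\nu$, a source with $\|h\|_{\beta-1}\le W$ contributes $O(1)$.

The next lemma turns weak bounds into pointwise ones. Its constants do not depend on the Lipschitz norm of $E$. We use the averaging lemma of \cite{DL}: if $g,g_0,g_1\in L^2(\R^7)$ and $(\partial_t+v\cdot\nabla_x)g=g_0+\nabla_v\cdot g_1$, then for $\psi\in C_c^\infty(\R^3_v)$
\[
\|(g,\psi)\|_{H^{1/4}_{t,x}}\le C_\psi\big(\|g\|_{L^2}+\|g_0\|_{L^2}+\|g_1\|_{L^2}\big).
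\]

\begin{lem}\label{L33}
There is $\epsilon_0>0$ with the following property. Let $E$ be Lipschitz in $x$, with $\|E(t)\|_{L^\infty}+\|\nabla E(t)\|_{L^2}\le\epsilon_0$. Let $(\partial_t-B-\Lambda_E)w=h$ on $[0,T]$, with $\|w\|_3$ bounded. Suppose that, for an admissible $W$ and all $\psi\in C_c^\infty(\R^6)$,
\[
\|w(0)\|_3\le W(0),\qquad\|h\|_2\le W,\qquad|\langle w(t,x+\cdot),\psi\rangle|\le C_\psi W(t,x).
\]
Then $\|w\|_3\le CW$, where $C$ depends only on finitely many of the $C_\psi$.
\end{lem}

\begin{proof}
After adding to $W$ a constant that later tends to $0$, we may assume that $\mathcal Q=\sup\|w\|_3/W$ is finite. Call a quantity \emph{controlled} if, for each $\epsilon>0$, it is at most $(\epsilon\mathcal Q+C_\epsilon)W(t,x)$ once $\epsilon_0$ is small in terms of $\epsilon$. By \eqref{tr}, it suffices to show that $|\nabla Jn(w)|$ and $\|Kw\|_3$ are controlled, for then $\mathcal Q\le\mathcal Q/2+C$.

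The first is controlled because its kernel can be approximated by test functions in $L^1(e^{\kappa|y|}dy\,dv)$. The functions $\langle v\rangle^3k(v,\cdot)\langle\cdot\rangle^{-3}\in L^1$ depend continuously on $v$ and tend to $0$ as $|v|\to\infty$, so they form a precompact set. Hence for each $\epsilon$ there are finitely many $\psi_i\in C_c^\infty(\R^3_v)$ with
\begin{equation}\label{fr}
\|Kg\|_3\le\epsilon\|g\|_3+\sum_i|(g,\psi_i)| .
\end{equation}
It remains to control $|(w,\psi)(t,x)|$ for a fixed $\psi\in C_c^\infty(\R^3_v)$.

Apply \eqref{tr} again. For large $N$, the times outside $I=[\max\{t-N,1/N\},\,t-1/N]$ contribute at most $(C\mathcal Q/N+C)W$. On $I$ use \eqref{fr}. We are left with finitely many integrals
\begin{equation}\label{left}
\int_I\int_{|v|\le N}|(w,\psi_i)|(s,X(s;v))\,dv\,ds,
\end{equation}
where $N$ and the $\psi_i$ are now fixed.

Let $\mathsf g(s,\cdot)$ be a suitable multiple of the maximal function of $|\nabla E(s)|$. Then (see \cite{CD})
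\[
|E(s,y)-E(s,y')|\le|y-y'|\big(\mathsf g(s,y)+\mathsf g(s,y')\big),\qquad\|\mathsf g(s)\|_{L^2}\ls\epsilon_0 .
\]
For $0\le\sigma\le N'=\min\{N,t\}$ put $X_\sigma(v)=X(t-\sigma;v)$ and
\[
O_\sigma=\Big\{|v|\le N:\ \int_0^\sigma\sigma'\,\mathsf g(t-\sigma',X_{\sigma'}(v))\,d\sigma'\le\tfrac18\Big\}.
\]
Let $v,v'\in O_\sigma$ and $\Delta_{\sigma'}=(X_{\sigma'}(v)-X_{\sigma'}(v'))/\sigma'$. The integral equation for $X$ gives
\[
|\Delta_{\sigma'}+v-v'|\le\tfrac14\sup_{\sigma''\le\sigma}|\Delta_{\sigma''}|\qquad(\sigma'\le\sigma).
\]
Thus $|X_\sigma(v)-X_\sigma(v')|\ge\frac23\sigma|v-v'|$, and so
\begin{equation}\label{cv}
\int_{O_\sigma}\phi(X_\sigma(v))\,dv\ls\sigma^{-3}\int\phi\qquad\text{for all }\phi\ge0 .
\end{equation}
If $|v|\le N$ and $v\notin O_{N'}$, then $\int_0^{N'}1_{O_\sigma}(v)\,\sigma\,\mathsf g(t-\sigma,X_\sigma(v))\,d\sigma=\frac18$. By the Cauchy--Schwarz inequality and \eqref{cv}, such $v$ form a set of measure at most
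\[
C\int_0^{N'}\sigma\,N^{3/2}\sigma^{-3/2}\epsilon_0\,d\sigma\ls N^2\epsilon_0 .
\]
Their contribution to \eqref{left} is at most $C\epsilon_0\mathcal QW(t,x)$, with $C$ depending on $N$ and $\psi_i$.

By \eqref{cv}, the other velocities contribute at most $C_N\|(w,\psi_i)\|_{L^1(\mathcal C)}$, where $\mathcal C=I\times\{|y-x|\le2N^2\}$. The averaging lemma, applied to a localization of $w$, bounds the $H^{1/4}$ norm of $(w,\psi_i)$ near $\mathcal C$ by $C(1+\mathcal Q)W(t,x)$. Mollification in $x$ at scale $\eta$ therefore changes $(w,\psi_i)$ by at most $C\eta^{1/4}(1+\mathcal Q)W(t,x)$ in $L^1(\mathcal C)$. By hypothesis, the mollified function is at most $C_\eta W(t,x)$ on $\mathcal C$. Choosing $\eta$ and $\epsilon_0$ small completes the proof.
\end{proof}

\section{The nonlinear system}

\subsection{Conservation form and local solutions}

Write $n=n(f)$ and $m=m(f)$. If $n$ is small in $L^\infty$, the equation for $\Phi$ has a unique small solution, by contraction. Since $\partial_tn=-\nabla\cdot m$, we have $\Phi_t=J\nabla\cdot m+J((1-e^{-\Phi})\Phi_t)$. Hence $\|f\|_3\le W$ implies $|\Phi|+|E|+|\Phi_t|\ls W$ for admissible $W$.

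We have $P_0\Lambda_Ef=nE\cdot v\sqrt M+(E\cdot m)\psi_*$. From $n=\Delta\Phi+e^{-\Phi}-1$ we obtain, as in \cite{LQZ},
\[
nE=\nabla\cdot(E\otimes E)-\nabla(\tfrac12|E|^2+\varpi),\qquad
E\cdot m=\nabla\cdot(\Phi m-\Phi_tE)+\Delta(\Phi\Phi_t)-\partial_t\mathcal E .
\]
Also $B(\mathcal E\psi_*)=-\nabla\cdot(\mathcal Ev\psi_*)$. Therefore
\begin{equation}\label{cons}
\partial_t\tilde f=B\tilde f+\mathcal N,\qquad\mathcal N=P_1\mathcal N_0+\nabla\cdot\mathcal N_1+\Delta\mathcal N_2,
\end{equation}
where
\begin{gather*}
\mathcal N_0=\Lambda_Ef+\Gamma(f,f),\qquad\mathcal N_2=\Phi\Phi_t\psi_*,\\
\mathcal N_1=\big[(J\varpi-\varpi-\tfrac12|E|^2)v+(E\cdot v)E\big]\sqrt M+(\mathcal Ev+\Phi m-\Phi_tE)\psi_* .
\end{gather*}
We measure $\bN=(\mathcal N_0,\mathcal N_1,\mathcal N_2)$ in $H^{-1}_v$ and write $|\bN|$ for this norm. No derivative of $f$ is needed to bound it.

Let $\mathbf Q(f,f)$ be the quadratic part of $\bN$. It is obtained by replacing $\Phi$, $\Phi_t$, $\varpi$, $\mathcal E$ by $-Jn$, $J\nabla\cdot m$, $\frac12\Phi^2$, $\frac12(|E|^2+\Phi^2)$, respectively.

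\begin{lem}\label{L41}
There are $\epsilon_1,T_0,C_0>0$ such that the following holds. If $\|f_0\|_3\le\epsilon_1$ and $\tn{f_0}$ is bounded, then \eqref{eq} has a solution on $[0,T_0]$ with $\tn f$ bounded, unique among such solutions that are small in $L^\infty_3$. If $\|f_0\|_3\le W(0)$ for an admissible $W$, then $\|f\|_3\le C_0W$. If $\tn{f_0}\le\min\{\epsilon_1,W(0)\}$, then $\tn f\le C_0W$.
\end{lem}

\begin{proof}
Starting from $f^0=0$, iterate
\[
(\partial_t+v\cdot\nabla_x+\nu-\Lambda_{E^k})f^{k+1}=Kf^k+v\sqrt M\cdot E^k+\Gamma(f^k,f^k),\qquad f^{k+1}(0)=f_0 .
\]
By \eqref{K} and \eqref{tr}, induction gives $\|f^k\|_3\ls\epsilon_1$ and
\[
\sup\|f^{k+1}\|_3/W\le C+C(T_0+\epsilon_1)\sup\|f^k\|_3/W .
\]
This proves the bound by $C_0W$. If $\tn{f_0}\le\epsilon_1$, the differentiated equations give the same inequality for $\tn\cdot$.

In general, let $y_k(t)=e+\sup_{s\le t,\,x}\|\nabla_{x,v}f^k\|_2$. The logarithmic elliptic estimate gives $|\nabla E^k|\ls\log y_k$. Differentiating and using \eqref{tr}, we obtain
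\[
y_{k+1}(t)\le C(f_0)+C\epsilon_1y_k(t)+C\int_0^t(y_k+y_{k+1})\log y_k\,ds .
\]
So all $y_k$ are bounded on $[0,T_0]$ by a solution of $y'=C'y\log y$. Then \eqref{tr} with $\beta=3$ bounds $\|\nabla_xf^k\|_3$. The differences $z_k(t)=\sup_{s\le t,\,x}\|f^{k+1}-f^k\|_2$ satisfy
\[
z_k\le C\epsilon_1z_{k-1}+C(f_0)\int_0^tz_{k-1}\,ds .
\]
This gives convergence, and the same estimate gives uniqueness.
\end{proof}

\subsection{The pointwise estimate}

We now prove Theorem \ref{T1}. Decompose $f=u+w$, where
\[
u=u\lin+u\nl,\qquad u\lin=G_1(t)*_x\tilde f_0,\qquad u\nl=G_1*\mathcal N=\bG*\bN .
\]
We write $|u|$ for the norm in $\mathcal X$. Since $G_1$ vanishes near $t=0$, the function $u$ is smooth in $(t,x)$. By \eqref{cons} and \eqref{eq},
\begin{gather}
w=R(t)\tilde f_0+\int_0^tR(t-s)\mathcal N(s)\,ds-\mathcal E\psi_*,\label{w1}\\
(\partial_t-B-\Lambda_E)w=\Lambda_Eu+\Gamma(f,f)+v\sqrt M\cdot\nabla J\varpi-\Upsilon(t)*_x\tilde f_0-\Upsilon*\mathcal N .\label{w2}
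\end{gather}
Through Lemma \ref{L32}, these two identities supply the hypotheses of Lemma \ref{L33}.

We have $\|\tilde f_0\|_3\ls\delta e^{-2\kappa r}$. Lemma \ref{L31}, \eqref{star}, and Lemma \ref{L33} with $E=0$ give
\begin{equation}\label{lin}
|u\lin|+\sqrt\tau\,|\nabla u\lin|\ls\delta\,\Xi_0,\qquad\|f\lin-u\lin\|_3\ls\delta e^{-\kappa(t+r)} .
\end{equation}

\medskip\noindent\emph{Step 1. Global existence when $\tn{f_0}$ is bounded.}
Suppose that $\|f\|_3\le\delta_1\Psi$ on $[0,T]$, where $\delta_1\ge\delta$ is small. Then $|\bN|\ls\delta_1^2\Psi^2$ and $\|\nabla E\|_{L^2}\ls\delta_1$. By \eqref{c7},
\[
|u|+|\nabla u|\ls(\delta+\delta_1^2)\Psi .
\]
Lemma \ref{L33} then gives $\|w\|_3\ls\delta e^{-\kappa(t+r)}+\delta_1^2\Psi^2$. Hence $\|f\|_3\le C_3(\delta+\delta_1^2)\Psi$. Take $\delta_1=2C_0C_3\delta$ with $\delta$ small. Lemma \ref{L41} extends the solution, with the bound $\delta_1\Psi$, to $[0,T+T_0]$. So the solution is global.

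\medskip\noindent\emph{Step 2. The exterior region.}
By Lemma \ref{L41}, $\mathcal Q_b=\sup_{t\le T}\|f\|_3/W_b$ is finite, and $|\bN|\ls\delta\tau^{-3/2}\mathcal Q_bW_b$. If $C_2$ is large, Lemma \ref{L31}(1) and completion of the square give
\[
\int(|\bG|+|\nabla\bG|)(t,x)\,e^{b(r-ct)-C_2b^2t}\,dx\ls1,\qquad |u\lin|+|\nabla u\lin|\ls\delta W_b .
\]
Since $\tau^{-3/2}$ is integrable, $|u\nl|+|\nabla u\nl|\ls\delta\mathcal Q_bW_b$. Lemma \ref{L33} gives $\|w\|_3\ls\delta e^{-\kappa(t+r)}+\delta\mathcal Q_bW_b$. Thus $\mathcal Q_b\ls\delta$, and uniformly in $b\le b_0$
\begin{equation}\label{ap}
\begin{gathered}
\|f\|_3+|u|\ls\delta\min\{\Psi,W_b\},\qquad|u\nl|+|\nabla u\nl|\ls\delta^2W_b,\\
\|w\|_3\ls\delta e^{-\kappa(t+r)}+\delta^2\min\{\Psi^2,W_b\}.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3. Bounded data.}
Mollify $f_0$ in $(x,v)$. The corresponding solutions satisfy \eqref{ap} uniformly, and a subsequence converges weakly-$*$ to some $f$. By the averaging lemma, the velocity averages converge strongly in $L^2_{\rm loc}$. So do $\Phi$, $E$ and $\Phi_t$.

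For a test function $\psi(v)$, the quantity $(\Gamma(f,f),\psi)$ is the integral of $f(v)f(v_*)$ against a kernel in $L^1(\R^6)$. This kernel can be approximated by finite sums of products of test functions. Hence $\Gamma(f,f)$ and $\bN$ pass to the limit weakly. The limit solves \eqref{eq}, and it satisfies \eqref{ap} with $u$ defined by the same formulas.

\medskip\noindent\emph{Step 4. Regularity of the fluid part.}
By \eqref{ap}, $\|w\|_3\ls\delta\Psi^2$. Consequently
\begin{equation}\label{split}
\bN=S+S',\qquad S=\mathbf Q(u,u),\qquad|S'|\ls\delta^2\Psi^3 .
\end{equation}
Let $u_*(t,x)=G_1(t,x)\bar f$. We claim that
\begin{equation}\label{reg}
|\mathcal Zu_*|\ls\delta\Psi,\qquad|\mathcal Z(u-u_*)|\ls\delta\Psi_1\qquad\text{for }\mathcal Z\in\{1,\ Z,\ Z^2,\ \sqrt\tau\,\nabla,\ \tau\nabla^2\}.
\end{equation}
The bounds for $u_*$ and $u\lin-u_*$ follow from \eqref{Gb}, the mean value theorem and the decay of $\tilde f_0$. For $u\nl$ we use the notation of the Appendix.

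In $\bG*S'$ put all derivatives on the kernel, writing $Z=Z_{\sigma,z}+s\partial_\sigma+y\cdot\nabla_z$. By \eqref{Gb}, each of $\partial_\sigma,\nabla_z$ gains a factor $(1+\sigma)^{-1/2}$. Also $(1+s+|y|)^2\Psi(s,y)\ls(1+s)^{1/2}$. Hence, by \eqref{c7},
\[
|\mathcal Z(\bG*S')|\ls\delta^2\,\mathsf K*\Psi^2+\delta^2\tau^{1/2}\il(\mathsf D+\mathsf H)\Psi^2\ls\delta^2\Psi_1 .
\]
In $\bG*S$ use the identity $Z(\bG*S)=(Z\bG+4\bG)*S+\bG*ZS$. Put spatial derivatives on $\bG$ for $s\le t/2$, and on $S$ for $s\ge t/2$. The commutators of $Z$ with $J$ and $\nabla J$ are again convolutions with integrable, exponentially decaying kernels. So Leibniz's rule applies to $\mathbf Q$ up to terms of the same type.

The quantity $\mathcal Q=\sup_{t\le T}|\mathcal Zu|/\Psi$ is finite, because on $[0,T]$ all derivatives of $u$ are $O(\langle x\rangle^{-6})$. Treat the first-order operators $\mathcal Z$ before the second-order ones. Then \eqref{c7} gives $|\mathcal Zu\nl|\ls(\delta^2+\delta\mathcal Q)\Psi_1$. Hence $\mathcal Q\ls\delta$, and \eqref{reg} follows.

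\medskip\noindent\emph{Step 5. Proof of \eqref{m1} and \eqref{m2}.}
By \eqref{split} and \eqref{reg}, Lemma \ref{L52} applies to $\bN/(C\delta^2)$. Thus
\[
|u\nl|\ls\delta^2\big(d_0^{-4}+\tau^{-5/2}\cG+\tau^{-1}d_1^{-7/2}\big)\qquad\text{for }r\le ct-\sqrt\tau .
\]
For $r\ge ct-\sqrt\tau$, \eqref{c8} gives $|u\nl|\ls\delta^2(\tau^{-5/2}\cG+\tau^{-11/4})$. By \eqref{ap} and \eqref{interp}, this improves to $\delta^2(\tau^{-5/2}\cG+e^{-(r+t)/D})$.

By \eqref{ap} and \eqref{interp}, $\|w\|_3$ is also bounded by the right side of \eqref{m2}. Together with \eqref{lin}, this proves \eqref{m2} and the bound for $f$ in \eqref{m1}. The bound for $\Phi$ follows from \eqref{star}.

\medskip\noindent\emph{Step 6. Proof of \eqref{m3}.}
Repeat Steps 1 and 2 with $\tn f$ in place of $\|f\|_3$, with two additions. First, differentiate \eqref{w1} and \eqref{w2} in $x$ and apply Lemma \ref{L33} to $\partial_xw$. The only new type of source is $\Lambda_{\partial_xE}f$, and $\|\Lambda_{\partial_xE}f\|_2\ls|\nabla E|\,\tn f$ is quadratic. Second, differentiate \eqref{eq} in $v$. By \eqref{K} and \eqref{tr}, $\|\nabla_vf\|_2\ls W$ for every admissible $W\gtrsim\delta e^{-\kappa(t+r)}$ that bounds $\|f\|_3+\|\nabla_xf\|_3$. The two steps then close as before, and $\nabla_xw$ satisfies the bound for $w$ in \eqref{ap}. In particular, $\|\nabla_xw\|_3\ls\delta\tau^{-1/2}\Xi$.

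It remains to estimate $\sqrt\tau\,\nabla u\nl$. For $r\ge ct-\sqrt\tau$ it is $O(\delta\tau^{-9/4})$ by Step 4, and \eqref{ap}, \eqref{interp} bound it by $\delta\Xi$.

For $r\le ct-\sqrt\tau$, split the source by a smooth function of $s/t$ that equals $1$ for $s\le t/2$ and $0$ for $s\ge2t/3$. On the early part, apply Lemma \ref{L52} to the kernel $\sqrt{1+\sigma}\,\nabla\bG$, moving the factor $\sqrt{\tau/(1+\sigma)}$ to the source. On the late part, put the derivative on $S$, or on the kernel in the case of $S'$. By \eqref{c3} and \eqref{c6}, the late part is bounded by
\[
\delta^2\il\mathsf K\Psi^2\ls\delta^2\big(d_0^{-3}+\tau^{-1}d_1^{-7/2}\big).
\]
This proves \eqref{m3} for $\nabla_xf$. The bounds for $\nabla\Phi$ and $\nabla_vf$ follow from \eqref{star}. Theorem \ref{T1} is proved. \qed

\subsection{The wake}

We now prove Theorem \ref{T2}. Let $S_*=\mathbf Q(u_*,u_*)$.

\medskip\noindent\emph{Step 1. The leading source.}
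Let $U=(G^d+G^a)\bar f$, which takes values in $N_0$. By Lemma \ref{L31}, $u_*-U$ and $\nabla u_*$ are $O(\delta s^{-5/4})$ in $L^2_y$ at time $s$. So we may drop from $S_*$ the terms containing $E$, $\Phi_t$ or $J\varpi-\varpi$, and replace $\Phi$ by $-n$. The error is $O(\delta^2s^{-2})$ in $L^1_y$.

Expanding $Q(Me^{\epsilon\phi},Me^{\epsilon\phi})=0$ for a collision invariant $\phi$ gives $\Gamma(U,U)=-\frac12L(U^2/\sqrt M)$. Up to the error above, therefore,
\[
\mathcal F_\omega S_*=P_0\Big[\tfrac12(v\cdot\omega)P_1(U^2/\sqrt M)-\omega\cdot(\tfrac12n^2v-nm)\psi_*\Big],
\]
where $n,m,p$ are now the moments of $U$. Put $\theta=p-2n$, so that $U=(n+m\cdot v+\frac12\theta(|v|^2-3))\sqrt M$. Evaluating the Gaussian moments gives
\begin{equation}\label{flux}
m(\mathcal F_\omega S_*)=\big[m\otimes m-\tfrac13(|m|^2+n^2)I\big]\omega,\qquad p(\mathcal F_\omega S_*)=(\tfrac23n+\tfrac53\theta)\,m\cdot\omega .
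\end{equation}
By \eqref{proj}, $\Pi_1(0,\omega)\mathcal F_\omega S_*=\Sigma\,\mathbf e_\omega/(2c)$, with
\[
\Sigma=(m\cdot\omega)^2-\tfrac13(|m|^2+n^2)+c^{-1}(\tfrac23n+\tfrac53\theta)\,m\cdot\omega .
\]
In the variable $\upsilon=y/s$, the two parts of $U$ concentrate at $\upsilon=0$ and on $|\upsilon|=c$, so their product is negligible.

For $G^d\bar f$ we have $\theta=-2n$, and Plancherel's theorem gives
\begin{gather*}
s^{3/2}\int n^2=\beta_0\bar\varsigma^2,\qquad s^{3/2}\int nm=\frac{2\bar\varsigma\,\bar m}{3(4\pi(A_0+A_2))^{3/2}},\\
s^{3/2}\int m\otimes m=\frac{\beta_2}{15}\big(7\bar m\otimes\bar m+|\bar m|^2I\big).
\end{gather*}
For $G^a\bar f$ at $y=\rho\Omega$ we have $m=cn\Omega$ and $\theta=\frac23n$. Hence $\Sigma=n^2P(\Omega\cdot\omega)$, and
\[
s^{3/2}\int n^2\rho^2\,d\rho\longrightarrow\frac{\beta_1}{8\pi c^4}(\bar p+c\,\bar m\cdot\Omega)^2 .
\]
Thus $s^{3/2}\Sigma\,dy$, written in the variable $\upsilon$, converges weakly to a measure $\mathfrak m$ on $\{0\}\cup c\,\Sp$. Comparing with \eqref{A}, we find
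\begin{equation}\label{meas}
\int(c-\upsilon\cdot\omega)^{1/2}\,d\mathfrak m(\upsilon)=c^{1/2}\mathcal A(\omega).
\end{equation}
The second and third terms of \eqref{A} have mean zero, and $\int_{-1}^1P(\mu)\sqrt{1-\mu}\,d\mu=-\frac{466}{945}2^{3/2}$. This gives \eqref{mean}.

\medskip\noindent\emph{Step 2. Reduction.}
In the stated range of $q$, with $C_1$ large, the quantities $d_0^{-4}$, $\tau^{-2}\cG$, $\Psi^2$ and $(\tau/q)^2\mathcal L$ are all $o(t^{-1}q^{-7/2})$, where $\mathcal L$ is defined in \eqref{c6}. So \eqref{lin}, \eqref{ap} and \eqref{I2} give
\[
f-f\lin=\mathcal I\big((1-\varphi_q)S\big)+o(t^{-1}q^{-7/2}).
\]
By \eqref{reg}, the functions $Y^k(S-S_*)$, $k\le2$, are $O(q^{-1/4}\Psi^2)$ on the support of $1-\varphi_q$. By \eqref{I1}, we may therefore replace $S$ by $S_*$. For large $L$, put $S_L=(\varphi_{Lq}-\varphi_q)S_*$. Using \eqref{I1} once more,
\[
tq^{7/2}(f-f\lin)=tq^{7/2}\mathcal I(S_L)+O(L^{-3/2})+o(1).
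\]
By \eqref{Gb}, $|Y^kS_L|\ls\Psi^2$ for $k\le3$, uniformly in $L$. Hence \eqref{I1} applies to $YS_L$ and its dilates. It follows that $tq^{7/2}\mathcal I(\lambda^{-4}S_L(\cdot/\lambda))$ is uniformly Lipschitz in $\lambda$ near $1$.

Let $\phi\ge0$ be smooth, with integral $1$ and support in $[1-h,1+h]$. Average over $\lambda$ and rescale $(s,y)$ by $q$. This gives
\begin{gather*}
tq^{7/2}\mathcal I(S_L)=\iint k_q(s,y)\,q^{9/2}S_L(qs,qy)\,dy\,ds+O(h),\\
k_q(s,y)=tq^3\int\phi(\lambda)\,(\partial_\varrho^2a_0)(t-\lambda qs,\,x-\lambda qy)\,d\lambda .
\end{gather*}

\medskip\noindent\emph{Step 3. The limit.}
Let $(s,y)$ lie in a compact set, and put $l=cs-y\cdot\omega$. Write the argument of $a_0$ as $(\sigma,\varrho\Omega)$. Since $q=o(t)$, we have, in $C^3$ as functions of $\lambda$,
\[
(\varrho-c\sigma)/q\to\lambda l-1,\qquad\sigma/t\to1,\qquad\varrho/t\to c,\qquad\Omega\to\omega .
\]
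Where $|\lambda l-1|\ge\frac14$, the integrand of $k_q$ is $O((q/\sqrt t)^3e^{-q^2/(Dt)})=o(1)$. Where $|\lambda l-1|\le\frac12$, take $\ell=(\varrho-c\sigma)/q$ as the variable and integrate by parts twice. Since $\sqrt t=o(q)$, the function $q\,\mathfrak h(\sigma,q\ell)$ is an approximate identity. By \eqref{a0}, uniformly on compact sets,
\[
k_q\longrightarrow\frac1{2\pi c}\,l^{-3}\phi''(1/l)\,\Pi_1(0,\omega)\mathcal F_\omega .
\]
For $s$ near $0$ we have $|y|\gtrsim1$ on the support of the rescaled source, which is $O(q^{-3/2})$ there. For the other $s$ we use Step 1 and dominated convergence. The double integral therefore tends to
\[
\frac{\mathbf e_\omega}{4\pi c^2}\int d\mathfrak m(\upsilon)\int_0^\infty l^{-3}\phi''(1/l)\,\varphi_L(s,s\upsilon)\,s^{-3/2}\,ds,\qquad l=s(c-\upsilon\cdot\omega).
\]
Here we used that $\varphi_1$ vanishes where $l\ge\frac12$. As $L\to\infty$, the inner integral tends boundedly to
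\[
(c-\upsilon\cdot\omega)^{1/2}\int\lambda^{5/2}\phi''\,d\lambda=\tfrac{15}4(c-\upsilon\cdot\omega)^{1/2}\int\lambda^{1/2}\phi\,d\lambda .
\]
Letting $h\to0$ and using \eqref{meas} proves \eqref{wake}. By \eqref{lin}, $f\lin=O(t^{-3}+t^{-2}\cG)$ in this region, which is negligible if $q=o(t^{4/7})$. This proves part (1).

\medskip\noindent\emph{Step 4. Proof of part {\rm(2)}.}
Suppose that $\bar m\ne0$. By \eqref{ap} and \eqref{reg}, $f=u_*+O(\Psi_1)$. At $r=t^{3/4}$, the momentum of $G^d\bar f$ is $(3(\bar m\cdot\omega)\omega-\bar m)/(4\pi r^3)$, up to an exponentially small error. At $r=ct+\sqrt{A_1t}$, the term $G^a\bar f$ has exact order $t^{-2}$ for almost every $\omega$. So Lemma \ref{L31}(3) gives both lower bounds for $f$.

Let $\mathbf b=\int_0^\infty\!\int\bN\,dy\,ds$. The sources with $s+|y|\ge R$ have total mass $O(R^{-1/2})$. At $r=ct+\sqrt{A_1t}$, Lemma \ref{L51} shows that those with $s+|y|\ge\epsilon d_1$ contribute $O(t^{-11/4})$. By \eqref{Gb} and dominated convergence,
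\[
u\nl=\bG(t,x)\mathbf b+o(t^{-5/2}).
\]
At $r=t^{3/4}$, the proof of Lemma \ref{L52} shows that all contributions are $o(r^{-4})$, except $\ie\Delta\mathsf P\,\bN$. In this integral, the sources with $s+|y|\ge R$ contribute $O(R^{-1/2}r^{-4}+t^{-1/2}r^{-7/2})$, by the proof of \eqref{c1}. Hence
\[
u\nl=\Delta\mathsf P(t,x)\mathbf b+o(r^{-4}).
\]

Define the matrix $\mathbb T$ by $m(\mathcal F_\omega\mathbf b)=\mathbb T\omega$, and apply Lemma \ref{L31}(3). At the first point, the leading term is a nonzero multiple of $t^{-5/2}\mathbf e_\omega$ times a polynomial in $\omega$ with spherical mean $\frac13\operatorname{tr}\mathbb T$. At the second point, its momentum is $-\nabla\sum_{i,j}\mathbb T_{ij}\partial_i\partial_j(4\pi r)^{-1}$. It therefore suffices to find data for which the trace and the symmetric traceless part of $\mathbb T$ are both nonzero.

Start from $f_0=\delta\phi_0(x)v_1\sqrt M$, where $0\le\phi_0\in C_c^\infty$ is small and not identically zero. Take $f(T)$ as new initial data. For fixed $T$ and small $\delta$, these data satisfy the hypothesis of Theorem \ref{T1} with some $D_1$. By uniqueness the solution is $f(T+\cdot)$, and by \eqref{cons} it has the same $\bar f$. Its vector $\mathbf b$ is $\int_T^\infty\!\int\bN\,dy\,ds$. By \eqref{reg} and \eqref{flux}, as $T\to\infty$ and uniformly in $\delta$,
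\[
\mathbb T=2\delta^2T^{-1/2}(\mathbb T_\infty+o(1)),\qquad
\mathbb T_\infty=\lim_{s\to\infty}\frac{s^{3/2}}{\delta^2}\int\big[m\otimes m-\tfrac13(|m|^2+n^2)I\big]dy .
\]
By the formulas of Step 1, $\operatorname{tr}\mathbb T_\infty<0$. The diffusive and acoustic parts each contribute a positive multiple of $\bar m\otimes\bar m-\frac13|\bar m|^2I$ to its traceless part. Fix $T$ large and then take $\delta$ small. Theorem \ref{T2} is proved. \qed

\section{Appendix}

Fix $(t,x)$, and write $\sigma=t-s$ and $z=x-y=\varrho\Omega$. Double integrals are over $0\le s\le t$, $y\in\R^3$. Under the integral sign $\Psi$ is evaluated at $(s,y)$. Quantities written without arguments outside it are evaluated at $(t,x)$. Define
\[
\mathsf D=d_0(\sigma,z)^{-4},\qquad\mathsf H=(1+\sigma)^{-7/2}\cG(\sigma,z),\qquad\mathsf K=\mathsf D+(1+\sigma)\mathsf H,
\]
all restricted to $\varrho\le4c(1+\sigma)$. By Lemma \ref{L31}, $|\bG(\sigma,z)|\ls\mathsf K$.

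For bounded $t$, the convolutions below are $O(\langle x\rangle^{-6})$. For $r\ge10c\tau$, those in \eqref{c7} are $O(\tau r^{-6})$. So we assume that $t$ is large and $r\le10c\tau$. In particular $d_0,d_1\ls\tau$, and at least one of them is comparable to $\tau$.

\begin{lem}\label{L51}
Let $\epsilon>0$ be small and fixed, and let $R\gtrsim d_1$. Then
\begin{align}
\ie\mathsf D\Psi^2&\ls d_0^{-4},\label{c1}\\
\il\varrho^{-2}(\sqrt\tau+\varrho)^{-2}\Psi^2&\ls\tau^{-1/2}d_0^{-4}+\tau^{-4},\label{c2}\\
\il\mathsf D\Psi^2&\ls\tau^{-3/4}d_0^{-3},\label{c3}\\
\iint_{s+|y|\le\epsilon d_1}\mathsf H\Psi^2&\ls\tau^{-7/2}\cG,\label{c4}\\
\iint_{s\le t/2,\ s+|y|\ge R}\mathsf H\Psi^2&\ls\tau^{-2}d_0^{-1}R^{-3/2},\label{c5}\\
\il\mathsf H\Psi^2&\ls\mathcal L:=\tau^{-5/2}d_0^{-1}d_1^{-1}+\big(\tau^{-3/2}d_0^{-3}+\tau^{-1}d_1^{-6}\big)\log\tau .\label{c6}
\end{align}
Consequently, for all $(t,x)$,
\begin{gather}
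\mathsf K*\Psi^2+\tau^{1/2}\il(\mathsf D+\mathsf H)\Psi^2\ls\Psi_1,\label{c7}\\
\mathsf K*\Psi^2\ls\tau^{-5/2}\cG+\tau^{-11/4}\qquad\text{if }r\ge ct-\sqrt\tau .\label{c8}
\end{gather}
\end{lem}

\begin{proof}
We have $\Psi^2\ls\Psi_d+\Psi_a$, with $\Psi_d=d_0(s,y)^{-6}$ and $\Psi_a=(1+s)^{-1}d_1(s,y)^{-6}$.

For \eqref{c1}, use $\mathsf D\ls(\sqrt\tau+\varrho)^{-4}$ and $\int_0^\infty\Psi^2ds\ls\langle y\rangle^{-7/2}$. The region $\sqrt\tau+\varrho\ge d_0/2$ contributes $O(d_0^{-4})$. In its complement $|y|\gtrsim d_0$, and the contribution is $O(\tau^{-1/2}d_0^{-7/2})=O(d_0^{-4})$.

For \eqref{c2}, use $\int_{t/2}^t\Psi^2ds\ls\tau d_0(t,y)^{-6}+\tau^{-7/2}$. The kernel has integral $C\tau^{-1/2}$ in $z$. Splitting at $\varrho=d_0/2$ shows that its convolution with $d_0(t,\cdot)^{-6}$ is $O(\tau^{-3/2}d_0^{-4})$.

In \eqref{c3}, the region $\varrho\ge\sqrt\tau$ is covered by \eqref{c2}. For $\varrho\le\sqrt\tau$ we have $\Psi(s,y)\approx\Psi(s,x)$ and $\int\mathsf D\,dz\ls(1+\sigma)^{-1/2}$. Moreover
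\[
\int_{t/2}^t(1+\sigma)^{-1/2}\Psi(s,x)^2\,ds\ls\tau^{1/2}d_0^{-6}+\tau^{-15/4}\ls\tau^{-3/4}d_0^{-3}.
\]

In \eqref{c4} we have $s\le t/2$ and $|\varrho-c\sigma|\ge\frac12|r-ct|-\sqrt\tau$, and $\Psi^2$ is integrable in space-time.

For the two remaining bounds we use the spherical integral
\begin{equation}\label{ang}
\int_{\Sp}\cG(\sigma,x-\rho\omega)\,d\omega=\frac{2\pi}{r\rho}\int_{|r-\rho|}^{r+\rho}e^{-\frac{(\ell-c\sigma)^2}{D(1+\sigma)}}\,\ell\,d\ell\ls\frac{(1+\sigma)^{3/2}}{r\rho}.
\end{equation}
In \eqref{c5}, $\Psi_d\ls(\sqrt R+|y|)^{-6}$. Integrating first in $s$ and then in $y$ gives $\tau^{-3}R^{-3/2}$. If $r\ge\sqrt\tau$, then by \eqref{ang} the term $\Psi_a$ contributes at most
\[
C\tau^{-2}r^{-1}\iint_{s+\rho\ge R}\Psi_a\,\rho\,d\rho\,ds\ls\tau^{-2}r^{-1}R^{-3/2}.
\]
If $r\le\sqrt\tau$, the integral vanishes unless $R\approx\tau$, and then it is $O(\tau^{-7/2}R^{-1/2})$, as required.

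In \eqref{c6} we have $\int\mathsf H\,d\sigma\ls\langle z\rangle^{-3}$ and $\varrho\ls\tau$. Splitting at $\varrho=d_0/2$ shows that $\Psi_d$ contributes $O(d_0^{-6}\log\tau+\tau^{-3/2}d_0^{-3})$.

For $\Psi_a$, consider first $\sigma\le\epsilon d_1$. There $d_1(s,y)\gtrsim d_1$ and $\iint\mathsf H\ls\log\tau$, which gives $\tau^{-1}d_1^{-6}\log\tau$. For $\sigma\ge\epsilon d_1$ and $r\ge\sqrt\tau$, \eqref{ang} bounds the integral in $y$ by $C\sigma^{-2}r^{-1}\tau^{-5/2}$. Integration in $\sigma$ gives the first term of $\mathcal L$. For $\sigma\ge\epsilon d_1$ and $r\le\sqrt\tau$ we have $\sigma\approx\tau$, and the contribution is $O(\tau^{-4})$, which is again of that size.

Adding these estimates gives
\[
\mathsf K*\Psi^2\ls d_0^{-4}+\tau^{-3/4}d_0^{-3}+\tau^{-5/2}\cG+\tau^{-1}d_0^{-1}d_1^{-3/2}+\tau\mathcal L .
\]
To obtain \eqref{c7} and \eqref{c8}, distinguish the cases $d_0\approx\tau$ and $d_1\approx\tau$. In the first case use $\tau^{-2}d_1^{-3/2}=\tau^{-1/4}(\tau^{-3}\cdot\tau^{-1/2}d_1^{-3})^{1/2}$.
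\end{proof}

The last lemma recovers the two derivatives that are lost by taking absolute values. Let $Y=s\partial_s+y\cdot\nabla_y$. Let $\varphi$ be smooth, equal to $1$ for $|s|+|y|\le\epsilon/4$ and to $0$ for $|s|+|y|\ge\epsilon$, and put $\varphi_R=\varphi(\cdot/R)$. With $a_0$ from \eqref{dec}, define
\[
\mathcal I(S)=\iint\partial_\varrho^2a_0(\sigma,z)\,S(s,y)\,dy\,ds .
\]

\begin{lem}\label{L52}
Let $\bG$ be any kernel of the form \eqref{dec}, and let $q=ct-r\ge\sqrt\tau$.

{\rm(1)} If $|Y^kS|\le\Psi^2$ for $k\le2$, and $S$ is supported in $s+|y|\ge R$ with $R\gtrsim q$, then
\begin{equation}\label{I1}
|\mathcal I(S)|\ls(\tau/q)^2\big(\tau^{-2}d_0^{-1}R^{-3/2}+\mathcal L\big).
\end{equation}

{\rm(2)} If $|Y^kS|+(1+s)^{k/2}|\nabla^kS|\ls\Psi^2$ for $k\le2$, and $|S'|\le\Psi^3$, then
\begin{equation}\label{I2}
\big|\bG*(S+S')-\mathcal I((1-\varphi_q)S)\big|\ls d_0^{-4}+\tau^{-5/2}\cG+(\tau/q)\big(\tau^{-2}d_0^{-1}q^{-3/2}+\mathcal L\big).
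\end{equation}
In particular, $|\bG*(S+S')|\ls d_0^{-4}+\tau^{-5/2}\cG+\tau^{-1}d_1^{-7/2}$.
\end{lem}

\begin{proof}
\emph{Integration by parts.} On functions of $(\sigma,z)$,
\[
Y=q_\Omega\,\partial_\varrho+\mathcal V,\qquad q_\Omega=ct-x\cdot\Omega\ge q,\qquad
\mathcal V=\sigma\partial_\sigma+\varrho\partial_\varrho-t(\partial_\sigma+c\partial_\varrho)-\varrho^{-1}x\cdot\nabla_\Omega .
\]
In this proof, restrict to $\sigma\le t$, and replace the rotation fields in the definition of $\mathcal H^\gamma$ by the single field $\mathcal D=t^{-1}x\cdot\nabla_\Omega$. This enlarges the class. Since $\sigma\partial_\sigma+\varrho\partial_\varrho=\sigma(\partial_\sigma+c\partial_\varrho)+(\varrho-c\sigma)\partial_\varrho$, both the identity and $\mathcal V$ map $\mathcal H^\gamma$ into $t\,\mathcal H^{\gamma+1}$.

Let $\mu=x\cdot\Omega$ and $\mathsf b=(r^2-\mu^2)/(tq_\Omega)$. Then $0\le\mathsf b\le2c$, because $r-\mu\le q_\Omega$. On functions of $\mu$ we have $\mathcal D=\mathsf b\,q_\Omega\partial_\mu$, and $q_\Omega\partial_\mu\mathsf b=\mathsf b-2\mu/t$. Hence all $\mathcal D$-derivatives of $\mathsf b$ and of $q/q_\Omega$ are bounded. So multiplication by these two functions preserves $\mathcal H^\gamma$, uniformly in $(t,x)$. Finally, $Yq_\Omega=t\varrho^{-1}\mathsf b\,q_\Omega$.

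Let $a\in\mathcal H^\gamma$. Write $\partial_\varrho a=q_\Omega^{-1}(Y-\mathcal V)a$ and integrate by parts in $(s,y)$. There are no boundary terms, since $Y$ is tangent to $\{s=0\}$ and $a=0$ for $\sigma\le1$. We obtain
\begin{equation}\label{step}
\iint\partial_\varrho a\;S=\iint\big(\mathcal T_1a\;YS+\mathcal T_0a\;S\big),
\end{equation}
where
\[
\mathcal T_1a=-q_\Omega^{-1}a,\qquad\mathcal T_0a=-q_\Omega^{-1}\big(4+\mathcal V-t\varrho^{-1}\mathsf b\big)a .
\]
Both operators map $\mathcal H^\gamma$ into $(t/q)\mathcal H^{\gamma+1}$. Since $[\partial_\varrho,\mathcal V]=\partial_\varrho+\varrho^{-2}x\cdot\nabla_\Omega$, they also map $\partial_\varrho\mathcal H^\gamma$ into $(t/q)(\partial_\varrho\mathcal H^{\gamma+1}+\mathcal H^{\gamma+2})$.

Apply \eqref{step} twice to $\partial_\varrho^2a_0$, and once to $\partial_\varrho a_1$. This gives
\[
|\mathcal I(S)|\ls(t/q)^2\sum_{k\le2}\iint\mathsf H|Y^kS|,\qquad
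\Big|\iint(\partial_\varrho a_1+a_2)S\Big|\ls(t/q)\sum_{k\le1}\iint\mathsf H|Y^kS| .
\]
Now \eqref{I1} follows from \eqref{c5} and \eqref{c6}.

\emph{The acoustic terms in {\rm(2)}.} The kernel $\partial_\varrho^2a_0+\partial_\varrho a_1+a_2$ is $O(\tau\mathsf H)$. By \eqref{c4}, the source $\varphi_q(S+S')$ contributes $O(\tau^{-5/2}\cG)$. On the support of $1-\varphi_q$ we have $|S'|\ls q^{-3/2}\Psi^2$. So the contribution of $(1-\varphi_q)S'$ is bounded by the last term of \eqref{I2}. By the estimate above, so is the contribution of $(1-\varphi_q)S$ through $\partial_\varrho a_1+a_2$.

\emph{The other terms.} The kernels $\Delta\mathsf P$ and $\bG_{\rm res}$ are $O(\mathsf D)$, so \eqref{c1} handles $s\le t/2$. Let $s\ge t/2$. By \eqref{c3}, $S'$ contributes $O(\tau^{-9/4}d_0^{-3})$.

For $\Delta\mathsf P$ acting on $S$, insert a smooth cutoff at $\varrho\approx\sqrt\tau$. On the inner part, move the Laplacian off $\mathsf P$, which gains a factor $\tau^{-1}$. Both parts are then bounded by the integral in \eqref{c2}.

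The same integral bounds the contribution of $\bG_{\rm res}$ for $\sigma\ge\sqrt\tau$. For $\sigma\le\sqrt\tau$ we have $\Psi(s,y)\approx\Psi(t,x)$, and the contribution is $O(\Psi^2\log\tau)=O(\mathcal L)$. This proves \eqref{I2}.

\emph{Conclusion.} Since $q\approx d_1$, it remains to bound
\[
\Big(\frac\tau q\Big)^2\big(\tau^{-2}d_0^{-1}q^{-3/2}+\mathcal L\big)=\frac1{d_0q^{7/2}}+\Big(\frac\tau q\Big)^2\mathcal L .
\]
For $r\le ct/2$ this is $O(d_0^{-4})$. For $r\ge ct/2$ it is at most a constant times
\[
\tau^{-1}q^{-7/2}\Big(1+(q/\tau)^{1/2}+(q/\tau)^{3/2}\log\tau+\tau^{-1/4}\log\tau\Big),
\]
where the last three terms come from $\mathcal L$. If $q\le\tau^{6/7}$, these three terms tend to $0$ as $t\to\infty$. If $q\ge\tau^{6/7}$, the whole expression is $O(\tau^{-4})$.
\end{proof}

\end{document}
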